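# Sharp Accuracy and Shot-Noise Limits of Quantum Neural Networks for Cloud Cover Parameterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climate models represent unresolved clouds through parameterizations, and quantum neural networks (QNNs) have been proposed as compact models for learning them. In simulations, QNNs predict cloud cover about as well as classical neural networks (NNs) with equally many parameters, given enough measurement shots. Here we determine the best accuracy that such QNNs can reach. We consider a nearest-neighbor re-uploading circuit with one qubit for each of $N\ge2$ input features, no ancillas and $D$ parameters. We prove that its worst-case error on targets of Hölder smoothness $s$ is of exact order $(D\log D)^{-s/N}$. This closes the logarithmic gap between the known upper and lower bounds for fixed-encoding QNNs. No ReLU network of bounded depth has a better rate, nor does any tanh network of bounded depth with polynomially bounded weights, and every linear model has a strictly worse one. The same circuit has single-shot variance at most $\frac14(2^N-2)^{-2}$. For eight features, this is within one percent of the limit for any accurate readout of the register. Minimizing a variance-regularized loss attains the minimax regression rate without logarithmic loss, up to an explicit shot-noise term. All results are analytical and asymptotic in $D$.

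**Keywords:** Quantum machine learning, Quantum neural networks, Parameterizations, Approximation rates, Shot noise

## 1 Introduction

Most clouds are smaller than a grid cell of a climate model. The cloudy fraction of a cell must therefore be diagnosed from resolved variables such as humidity and temperature. Classical NNs can learn this relation from coarse-grained storm-resolving simulations (Grundner et al. 2022).

Pastori et al. (2025) carried this approach over to QNNs. Their main finding is that circuits on six or eight qubits perform about as well as tanh networks with the same number of parameters, in both accuracy and generalization. They also found that about $10^4$ shots per evaluation are needed, and that variance regularization (Kreplin and Roth 2024) stabilizes training with about $10^2$.

Later comparisons point in both directions. QNNs that correct a physical scheme beat a classical network of similar size, but not a larger one (Wang et al. 2026). On cloud microphysics, tuned classical networks are clearly ahead (Herbort et al. 2026). Classical shadow models of a cloud cover QNN have also been studied (Keller et al. 2026). Such experiments cannot separate the limits of an architecture from those of its training.

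Approximation theory can make this separation. Re-uploading circuits (Pérez-Salinas et al. 2020) are universal for multivariate functions, even on one qubit with fixed encodings (Pérez-Salinas et al. 2024). The explicit constructions of Yu et al. (2024), Tang et al. (2026) and Jing et al. (2026) use registers that grow with the required accuracy. Zhao et al. (2024) proved gate-count lower bounds for Lipschitz targets. The strongest result we know is reported by Senge (2026, Sec. 10.30.2). For smoothness $s$ and error $\varepsilon$, it gives the optimal number of parameters of a fixed-encoding QNN as $\varepsilon^{-N/s}$, up to an undetermined factor $\log(1/\varepsilon)$.

In this work, we determine that factor. For $N\ge2$, the optimal number is

$$
\Theta\!\left(\frac{\varepsilon^{-N/s}}{\log(1/\varepsilon)}\right).
$$

It is attained with the register, encoding, gate set and linear readout used by Pastori et al., counting every gate in the circuit. The circuit thus needs asymptotically fewer gates than an equally accurate Fourier model on a fixed set of frequencies needs coefficients. It also has nearly the smallest possible shot noise and learns at the optimal statistical rate. These results turn the observed similarity of quantum and classical networks into a guarantee for all smooth targets.

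Section 2 specifies the targets and Section 3 the QNN. Section 4 gives the approximation rate and compares it with classical models. Section 5 treats shot noise and generalization, and Section 6 discusses limitations. The appendices contain the proofs.

## 2 The target functions

Following Pastori et al., we take the $N$ state variables of a cell to be transformed into angles $\boldsymbol x\in[0,\pi]^N$, and its cloud cover into a number $y\in[0,1]$. The target is the best mean-square predictor, $f^\star(\boldsymbol x)=\mathbb E[y\mid\boldsymbol x]$.

Our only assumption on $f^\star$ is smoothness. Write $s=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$. We say that $\|f\|_{C^s}\le H$ if all derivatives up to order $k$ are bounded by $H$, and those of order $k$ are $\alpha$-Hölder continuous with constant $H$. Fix $H\ge1$ and set

$$
\mathcal F_s=\{f:[0,\pi]^N\to[0,1]\;:\;\|f\|_{C^s}\le H\}.
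$$

The worst-case error of a family $\mathcal M$ of model functions is

$$
\mathcal E(\mathcal M)=\sup_{f^\star\in\mathcal F_s}\ \inf_{f\in\mathcal M}\|f-f^\star\|_\infty .
$$

Positive constants $c,C$ may change from line to line. They depend only on $N$, $s$, $H$ and any other quantities declared fixed. The degree of a multivariate trigonometric polynomial means its largest degree in a single variable.

## 3 The quantum neural network model

### 3.1 Circuit ansatz

Feature $x_n$ is always uploaded to qubit $n$, through

$$
\hat S(\boldsymbol x)=\prod_{n=1}^N e^{-ix_n\hat\sigma^x_n/2}.
$$

Between uploads we use the ZZXY variational block of Pastori et al.,

$$
\hat W(\boldsymbol\varphi)=\hat R_y(\boldsymbol\varphi_y)\,\hat R_{zz}(\boldsymbol\varphi_{zz})\,\hat R_x(\boldsymbol\varphi_x).
$$

Here $\hat R_x$ and $\hat R_y$ rotate each qubit by its own angle, and $\hat R_{zz}$ applies $\hat\sigma^z_n\hat\sigma^z_{n+1}$ rotations along an open chain. The circuit with $L$ layers is

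$$
\hat U(\boldsymbol x)=\prod_{k=1}^{L}\Big(\hat W(\boldsymbol\varphi^{(k)})\,\hat S(\boldsymbol x)\Big).\tag{1}
$$

A layer differs from their ZZXY encoding layer only by $\hat R_x$, which adds a trainable offset to each input. Appendix C shows that their unmodified ansatz reaches the same approximation rate, given two spare qubits and halved input angles.

### 3.2 Readout

The circuit acts on $|0\cdots0\rangle$. One shot returns $z_1,\dots,z_N\in\{\pm1\}$, and hence the number

$$
Y=b+\sum_{n=1}^N w_nz_n .
$$

We write $f_{\boldsymbol\theta}(\boldsymbol x)$ for its mean and $\mathcal V_{\boldsymbol\theta}(\boldsymbol x)$ for its variance. An average of $n_{\rm shots}$ shots has variance $\mathcal V_{\boldsymbol\theta}/n_{\rm shots}$.

The vector $\boldsymbol\theta$ collects the angles and the readout parameters. Its length is $D=(3N-1)L+N+1$. We denote the family of functions $f_{\boldsymbol\theta}$ by $\mathcal Q_D$.

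Our upper bounds use the same readout for all targets and all depths:

$$
b=\frac12,\qquad w_n=-\frac{2^{n-1}}{2^{N+1}-3}.\tag{2}
$$

Accuracy is therefore never bought with large weights, which would amplify the shot noise.

## 4 Results in the noiseless regime

### 4.1 Accuracy at a given number of parameters

**Theorem 1.** *Let $N\ge2$ and $s>0$. For all sufficiently large $L$,*

$$
c\,(D\log D)^{-s/N}\le\mathcal E(\mathcal Q_D)\le C\,(D\log D)^{-s/N}.
$$

The upper bound is the new part, and it is proved in Appendices A–C. The lower bound is case (a) of the next proposition.

### 4.2 Comparison with classical models

The following bounds come from standard counting arguments, given in Appendix D. Bounds of type (a) appear in Zhao et al. (2024) and Senge (2026).

**Proposition 1.** *The bound $\mathcal E(\mathcal M)\ge c(D\log D)^{-s/N}$ holds for each of the following models with $D\ge2$ parameters.*

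- *(a) A QNN of fixed layout, with any number of qubits and any fixed encoding, in which each parameter is the angle of one Pauli rotation or a coefficient of an affine readout.*
- *(b) A model with parameters in $[-D^B,D^B]^D$ and $\|f_{\boldsymbol\theta}-f_{\boldsymbol\theta'}\|_\infty\le D^B\|\boldsymbol\theta-\boldsymbol\theta'\|_\infty$, for fixed $B$. This includes tanh networks of fixed depth with polynomially bounded weights.*
- *(c) A ReLU network of fixed depth with arbitrary weights.*

*If $\mathcal M$ is a linear space of dimension $D$, then $\mathcal E(\mathcal M)\ge cD^{-s/N}$.*

Up to a constant factor in $D$, circuit (1) is thus at least as accurate in the worst case as every model in (a)–(c). In particular, ancillas and more elaborate fixed encodings cannot improve its rate. For $s\le1$, ReLU networks of fixed depth attain the same rate (Shen et al. 2022), so the two families agree down to the logarithm.

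Linear models, including Fourier surrogates on a fixed set of frequencies, need at least of order $D\log D$ coefficients to match the QNN. This also shows that the hypothesis $N\ge2$ is necessary. For one feature, all outputs are trigonometric polynomials of degree at most $L$, and the linear bound applies.

### 4.3 Origin of the logarithmic gain

Resolving a target at scale $1/K$ requires about $K^N$ values, but each value adds only a few bits to what coarser scales already determine. A rotation angle can hold of order $\log K$ useful bits. The difficulty is to retrieve them. Each angle is used only once, and the register is too small to store the position of $\boldsymbol x$ on a fine grid.

We start from the classical fact that one frequency $\omega$ can prescribe $\cos(\omega u)$ at many geometrically spaced points $u$ (see Vapnik 1995). It plays the role of bit extraction in classical networks (Bartlett et al. 1998). We tile the grid with such point sets and interpolate their frequencies by trigonometric polynomials of lower degree. Since the cosine is even, the signs of the frequencies are free. Random signs break each polynomial into small pieces, and small rotations can be synthesized to any inverse-polynomial precision at constant overhead. No logarithm is then lost in compiling the circuit.

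## 5 Influence of shot noise

### 5.1 Inference from a single shot

Readouts with few distinct outcomes tend to have a large variance (see Kardashin and Antipin 2026). The next theorem identifies the resulting floor for $N$ qubits, and shows that it can nearly be reached at the optimal approximation rate.

**Theorem 2.** *Let $N\ge2$ and $s>0$.*

*(i) For all sufficiently large $L$ and every $f^\star\in\mathcal F_s$, there are angles such that, with the readout (2),*

$$
\|f_{\boldsymbol\theta}-f^\star\|_\infty\le C(D\log D)^{-s/N},\qquad
\max_{\boldsymbol x}\mathcal V_{\boldsymbol\theta}(\boldsymbol x)\le\frac1{4(2^N-2)^2}.
$$

*(ii) Suppose that $f^\star$ takes both values $0$ and $1$, and that $\|f_{\boldsymbol\theta}-f^\star\|_\infty\le\varepsilon<1/2$. Then, for any depth and any readout weights,*

$$
\max_{\boldsymbol x}\mathcal V_{\boldsymbol\theta}(\boldsymbol x)\ge\frac{(1-2\varepsilon)^2}{4(2^N-1)^2}.
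$$

Part (i) is proved in Appendix C and part (ii) in Appendix D.

The variance bound in (i) is about $6.5\times10^{-5}$ for six features and $3.9\times10^{-6}$ for eight. In the latter case, it exceeds the $\varepsilon\to0$ limit of (ii) by the factor $(255/254)^2<1.008$. Reported cloud cover mean squared errors are of order $10^{-2}$. A sufficiently deep circuit on the same register can therefore predict from one shot with negligible sampling error.

### 5.2 Generalization with variance regularization

Let $(\boldsymbol x_i,y_i)$ be $N_{\rm train}$ independent samples from a common distribution, with arbitrary input marginal. Fix the readout (2), and let $\hat{\boldsymbol\theta}$ be a global minimizer over the angles of

$$
\mathcal L(\boldsymbol\theta)=\frac1{N_{\rm train}}\sum_i\left[\big(f_{\boldsymbol\theta}(\boldsymbol x_i)-y_i\big)^2+\frac{\mathcal V_{\boldsymbol\theta}(\boldsymbol x_i)}{n_{\rm shots}}\right].\tag{3}
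$$

This is the variance-regularized loss of Kreplin and Roth (2024), weighted for the number of shots used at inference. The mean squared deviation of the finite-shot prediction from the target is

$$
\mathcal R(\boldsymbol\theta)=\mathbb E_{\boldsymbol x}\left[(f_{\boldsymbol\theta}-f^\star)^2+\mathcal V_{\boldsymbol\theta}/n_{\rm shots}\right].
$$

**Theorem 3.** *Let $N\ge2$ and $f^\star\in\mathcal F_s$, and choose $L=\lceil N_{\rm train}^{N/(2s+N)}/\log N_{\rm train}\rceil$. For sufficiently large $N_{\rm train}$ and every $n_{\rm shots}\ge1$,*

$$
\mathbb E\,\mathcal R(\hat{\boldsymbol\theta})\le C\,N_{\rm train}^{-2s/(2s+N)}+\frac1{2(2^N-2)^2\,n_{\rm shots}}.
$$

The proof is in Appendix E. The first term is the minimax rate of nonparametric regression at smoothness $s$ (Stone 1982). Covering bounds for QNNs carry a factor $D\log D$ (Caro et al. 2022), which would normally cost a logarithm in this rate. The gain in Theorem 1 cancels it.

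## 6 Discussion and outlook

We have determined the exact order of the approximation error of a hardware-efficient QNN of the kind proposed for cloud cover. With one qubit per feature, it matches the lower bound for fixed-encoding QNNs of any width and for the classical networks of Proposition 1. It does so with almost minimal single-shot variance.

The results have three main limitations.

- **They are asymptotic.** Our constants are large and grow quickly with $N$. We performed no simulations, and we do not claim a lower test error on the ICON data with 100–200 parameters. Smoothness of the target is an assumption.
- **They concern ideal gates and optimal angles.** We do not show that gradient descent finds these angles. The construction depends discontinuously on the target, as expected for any rate beyond $D^{-s/N}$ (DeVore et al. 1989).
- **They imply no quantum computational advantage.** A fixed register can be simulated classically in time linear in $L$. ReLU networks of growing depth with very precise weights also reach the faster rate $D^{-2s/N}$, up to logarithms (Yarotsky and Zhevnerchuk 2020).

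The proofs apply to any bounded smooth scalar parameterization. A natural next question is how much of the variance reduction in Theorem 2 is available at the depths of current devices.

## Appendix A Details on the single-qubit building blocks

Let $R(\psi)=e^{-i\psi\hat\sigma^z/2}$. A *word* with $T$ uploads is a product

$$
G_T\,R(x_{n_T})\,G_{T-1}\cdots R(x_{n_1})\,G_0
$$

with constant gates $G_j\in SU(2)$. A function $g:\mathbb R^N\to\mathbb R$ has *cost* $(T,\eta)$ if some word with at most $T$ uploads is within $\eta$ of $R(g(\boldsymbol x))$ in operator norm, for all $\boldsymbol x$.

Constants have cost $(0,0)$, and coordinates have cost $(1,0)$. Conjugation by $i\hat\sigma^x$ shows that $-g$ has the same cost as $g$. Concatenation shows that both components of the cost add when functions are added.

We use one result from quantum signal processing (Yu et al. 2022; restated as Corollary 2 in Jing et al. 2026):

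> If a complex trigonometric polynomial $A(\psi)$ has degree at most $d$ and $|A|\le1$, then it is the upper-left entry of a product of $2d$ gates $R(\psi)$ interleaved with constant $SU(2)$ gates.

Nesting such sequences is the idea of modular signal processing (Rossi et al. 2023). We need the following quantitative version.

**Lemma 1.** *Let $\rho$ be a real univariate trigonometric polynomial of degree at most $d$, with $\|\rho\|_\infty\le\tau\le1/2$. Let $h$ be the identity or $\arcsin$, and let $q\ge1$ be an integer. If $\psi$ has cost $(T,\eta)$, then $h(\rho(\psi))$ has cost $(2qdT,\ 2qd\eta+3\tau^{q/2})$.*

*Proof.* The function $F(z)=e^{-ih(z)/2}$ is analytic and bounded by $2$ in the unit disc. For $h=\arcsin$, the bound follows from $F^2=\sqrt{1-z^2}-iz$. By Cauchy's estimate, its Taylor polynomial $F_q$ of degree $q$ satisfies $|F-F_q|\le2\tau^q$ on $[-\tau,\tau]$, where $|F|=1$. Hence

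$$
A(\psi)=\frac{F_q(\rho(\psi))}{1+2\tau^q}
$$

has degree at most $qd$, and satisfies $|A|\le1$ and $|A-F(\rho)|\le4\tau^q$.

Let $U$ be the signal processing sequence for $A$. Both $U$ and $R(h(\rho))$ lie in $SU(2)$, and the latter is diagonal with upper-left entry $F(\rho)$. Therefore

$$
\|U-R(h(\rho))\|^2=2-2\operatorname{Re}\big(A\,\overline{F(\rho)}\big)\le8\tau^q .
$$

Finally, replace each of the $2qd$ gates $R(\psi)$ by its word. ∎

**Lemma 2.** *Let $1\le k\le N$, and let $\rho_1,\dots,\rho_k$ be real univariate trigonometric polynomials of degree at most $d$, where $d\ge1$. Suppose that $\prod_n\|\rho_n\|_\infty\le\tau^{k+1}$ with $\tau\le1/2$, and that $\psi$ has cost $(T,\eta)$. Then, for every integer $q\ge1$, the function $\cos\psi\,\prod_n\rho_n(x_n)$ has cost*

$$
\big(Cq(T+qd),\ Cq(\eta+\tau^{q/2})\big).
$$

*Proof.* Rescale the factors so that $\prod_n\rho_n=\tau\prod_n\tilde\rho_n$ with $\|\tilde\rho_n\|_\infty\le\tau$. By Lemma 1, $\alpha_n=\arcsin\tilde\rho_n(x_n)$ has cost $(2qd,3\tau^{q/2})$. Expanding the sines into exponentials gives

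$$
\tau\cos\psi\prod_{n=1}^k\sin\alpha_n=\frac{\tau}{2^k}\sum_{\boldsymbol\chi\in\{\pm1\}^k}\chi_1\cdots\chi_k\,\cos\!\Big(\psi+\boldsymbol\chi\cdot\boldsymbol\alpha-\frac{k\pi}2\Big).
$$

Each argument on the right has cost $(T+2kqd,\ \eta+3k\tau^{q/2})$. Apply Lemma 1 to each term, with degree one and $h$ the identity, and add. ∎

Write $\boldsymbol x=(x_1,\boldsymbol x')$. As in Jing et al. (2026), we expand a trigonometric polynomial as

$$
p(\boldsymbol x)=\sum_{\boldsymbol k}p_{\boldsymbol k}(x_1)\,e^{i\boldsymbol k\cdot\boldsymbol x'} .
$$

We call the $p_{\boldsymbol k}$ its *rows*. They satisfy $\|p_{\boldsymbol k}\|_\infty\le\|p\|_\infty$.

**Lemma 3.** *Let $p$ be a real trigonometric polynomial of degree at most $d$, where $d\ge1$. If its rows are bounded by $\tau^2\le1/4$, then for every integer $q\ge1$ it has cost $(Cq^2d^N,\ Cq\,d^{N-1}\tau^{q/2})$.*

*Proof.* Since $p$ is real,

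$$
p=\sum_{\boldsymbol k}\Big[\operatorname{Re}p_{\boldsymbol k}\,\cos(\boldsymbol k\cdot\boldsymbol x')+\operatorname{Im}p_{\boldsymbol k}\,\cos\big(\boldsymbol k\cdot\boldsymbol x'+\tfrac\pi2\big)\Big].
$$

There are at most $2(2d+1)^{N-1}$ terms, and each argument has cost $(Nd,0)$. Apply Lemma 2 with one factor to each term. ∎

## Appendix B Details on the compression step

The next lemma is the core of the proof. It gives the cost of a small trigonometric polynomial to $m$ bits of relative accuracy.

**Lemma 4.** *Fix $N\ge2$ and $s,\beta>0$. Let $K$ be a sufficiently large power of two, and let $m$ be an integer with $1\le m\le\sqrt{\log_2K}$. Let $g$ be a real trigonometric polynomial of degree at most $K$, with $\|g\|_\infty\le\delta$ and $0<\delta\le K^{-s/2}$. Then there is a function $\tilde g$ with $\|g-\tilde g\|_\infty\le C2^{-m}\delta$ and cost*

$$
\big(C\,m\,K^N/\log K,\ K^{-\beta}\big).
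$$

*Proof.* All distances between inputs are taken on the torus $(\mathbb R/2\pi\mathbb Z)^N$.

**Step 1: sampling.** The normalized Fejér kernel is

$$
\kappa_M(t)=\left(\frac{\sin(Mt/2)}{M\sin(t/2)}\right)^2=\frac1M\sum_{|k|<M}\Big(1-\frac{|k|}M\Big)e^{ikt}.
$$

It is nonnegative, and its $M$ translates by multiples of $2\pi/M$ sum to one. For $|t|\le\pi$,

$$
1-(Mt)^2/12\le\kappa_M(t)\le\min\{1,\pi^2/(Mt)^2\}.\tag{4}
$$

Put $a=2\pi/(4K)$ and $\Phi=\kappa_{2K}-\kappa_K/4$. This de la Vallée Poussin kernel has Fourier coefficients $1/(4K)$ for $|k|\le K$, and zero for $|k|\ge2K$. For $\boldsymbol\ell\in\mathbb Z_{4K}^N$, let $\Phi_{\boldsymbol\ell}(\boldsymbol x)=\prod_n\Phi(x_n-a\ell_n)$. Discrete orthogonality gives

$$
g=\delta\sum_{\boldsymbol\ell}\gamma_{\boldsymbol\ell}\,\Phi_{\boldsymbol\ell},\qquad\gamma_{\boldsymbol\ell}=g(a\boldsymbol\ell)/\delta\in[-1,1].\tag{5}
$$

Set $\Lambda=2^m$. Summing the quadratic decay in (4) gives, uniformly in $\boldsymbol x$,

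$$
\sum_{\boldsymbol\ell}|\Phi_{\boldsymbol\ell}(\boldsymbol x)|\le C,\qquad
\sum_{\|\boldsymbol x-a\boldsymbol\ell\|_\infty>a\Lambda}|\Phi_{\boldsymbol\ell}(\boldsymbol x)|\le\frac C\Lambda.\tag{6}
$$

**Step 2: tiling the grid.** Let $P$ be the largest power of two with $P\le K^{1/8}$, and put $M=4K/P\ge K^{7/8}$. Let $r$ be the largest power of two such that

$$
3r\Lambda^{r+1}\le P^{1/2}.\tag{7}
$$

For large $K$, the bound on $m$ ensures that $r=1$ satisfies (7), so $r$ exists. It divides $P$. By maximality, $P^{1/2}<6r\Lambda^{2r+1}\le\Lambda^{6r}$, and so

$$
r\ge c\,(\log K)/m .\tag{8}
$$

Define $u_j=r\Lambda^{j+1}+j$ for $j=1,\dots,r$. These integers grow geometrically and represent every residue modulo $r$ exactly once.

Let $\mathcal O$ be the set of offsets $\boldsymbol o\in\{0,\dots,P-1\}^N$ whose first coordinate is divisible by $r$. Then $|\mathcal O|=P^N/r$. With $\boldsymbol e_1$ the first unit vector, every grid index has a unique representation

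$$
\boldsymbol\ell(\boldsymbol o,\boldsymbol\nu,j)=\boldsymbol o+P\boldsymbol\nu+u_j\boldsymbol e_1\pmod{4K},\qquad\boldsymbol o\in\mathcal O,\quad\boldsymbol\nu\in\mathbb Z_M^N .
$$

Indeed, $\ell_1\bmod r$ determines $j$, and division by $P$ then determines $\boldsymbol o$ and $\boldsymbol\nu$.

**Step 3: storing $r$ values in one frequency.** Fix $\boldsymbol o$ throughout Steps 3–5. For a given $\boldsymbol\nu$, choose successively $\zeta_j\in[0,2\pi/u_j)$ such that

$$
(\zeta_1+\dots+\zeta_j)\,u_j\equiv\arccos\gamma_{\boldsymbol\ell(\boldsymbol o,\boldsymbol\nu,j)}\pmod{2\pi}.
$$

Set $\omega_{\boldsymbol\nu}=\zeta_1+\dots+\zeta_r$. Since $r\Lambda^{j+1}\le u_j\le2r\Lambda^{j+1}$, the later terms change the $j$-th phase by at most $2\pi\sum_{j'>j}u_j/u_{j'}\le8\pi/\Lambda$. Thus

$$
0\le\omega_{\boldsymbol\nu}\le\frac{4\pi}{\Lambda^2}\le\pi,\qquad
\big|\cos(\omega_{\boldsymbol\nu}u_j)-\gamma_{\boldsymbol\ell(\boldsymbol o,\boldsymbol\nu,j)}\big|\le\frac{8\pi}\Lambda .\tag{9}
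$$

**Step 4: interpolating the frequencies.** Let $\boldsymbol t_{\boldsymbol\nu}=a(\boldsymbol o+P\boldsymbol\nu)$. These nodes have spacing $2\pi/M$. For signs $\chi_{\boldsymbol\nu}\in\{\pm1\}$ to be chosen below, define

$$
p_{\boldsymbol o}(\boldsymbol x)=\frac P{2\pi}\sin\!\big(M(x_1-ao_1)\big)\sum_{\boldsymbol\nu}\chi_{\boldsymbol\nu}\,\omega_{\boldsymbol\nu}\prod_{n=1}^N\kappa_M(x_n-t_{\boldsymbol\nu,n}).\tag{10}
$$

This is a real trigonometric polynomial of degree less than $2M$.

Let $\boldsymbol\ell=\boldsymbol\ell(\boldsymbol o,\boldsymbol\nu,j)$, and suppose that $\|\boldsymbol x-a\boldsymbol\ell\|_\infty\le a\Lambda$. Then $\boldsymbol x=\boldsymbol t_{\boldsymbol\nu}+a\boldsymbol\xi$ with $|\xi_1-u_j|\le\Lambda$, and $\|\boldsymbol\xi\|_\infty\le P^{1/2}$ by (7). Since $Ma=2\pi/P$, the factor before the sum in (10) equals

$$
\frac P{2\pi}\sin\frac{2\pi\xi_1}P=\xi_1+O(P^{-1/2}).
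$$

The sum in (10) is a convex combination of numbers in $[-\pi,\pi]$. By (4), the weight of the index $\boldsymbol\nu$ is $1-O(1/P)$. The sum is therefore $\chi_{\boldsymbol\nu}\omega_{\boldsymbol\nu}+O(1/P)$. Using $\omega_{\boldsymbol\nu}\Lambda\le4\pi/\Lambda$ and $P^{-1/2}\le1/\Lambda$, we obtain

$$
p_{\boldsymbol o}(\boldsymbol x)=\chi_{\boldsymbol\nu}\omega_{\boldsymbol\nu}u_j+O(1/\Lambda).
$$

The cosine is even, so (9) gives, for every choice of signs,

$$
|\cos p_{\boldsymbol o}(\boldsymbol x)-\gamma_{\boldsymbol\ell}|\le C/\Lambda\qquad\text{whenever }\|\boldsymbol x-a\boldsymbol\ell\|_\infty\le a\Lambda .\tag{11}
$$

**Step 5: making the rows small.** We choose the signs independently and uniformly at random, as in the classical bounds of Salem and Zygmund (1954). The Fourier coefficients of $\kappa_M$ are at most $1/M$, and its translates in $x_1$ form a partition of unity. Hence row $\boldsymbol k$ of (10) is bounded by

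$$
\frac{P}{2\pi M^{N-1}}\max_{\nu_1}|Z_{\boldsymbol k,\nu_1}|,\qquad
Z_{\boldsymbol k,\nu_1}=\sum_{\nu_2,\dots,\nu_N}\chi_{\boldsymbol\nu}\,\omega_{\boldsymbol\nu}\,e^{-i\boldsymbol k\cdot\boldsymbol t'_{\boldsymbol\nu}} .
$$

By Hoeffding's inequality, the real part of each $Z$ exceeds $\lambda$ in modulus with probability at most $2\exp(-\lambda^2/(2\pi^2M^{N-1}))$. The same holds for the imaginary part. At most $(2M)^N$ pairs $(\boldsymbol k,\nu_1)$ occur. A union bound therefore yields signs for which all $|Z_{\boldsymbol k,\nu_1}|\le C\sqrt{M^{N-1}\log M}$.

Fix these signs. Because $N\ge2$, every row is bounded by

$$
CP\,M^{-(N-1)/2}\sqrt{\log M}\le CK^{-5/16}\sqrt{\log K}\le K^{-1/4}
$$

for large $K$. Lemma 3 with $\tau=K^{-1/8}$ shows that $p_{\boldsymbol o}$ has cost

$$
\big(Cq^2M^N,\ CqM^{N-1}K^{-q/16}\big).\tag{12}
$$

**Step 6: assembling the offsets.** Define

$$
\Psi_{\boldsymbol o}=\sum_{\boldsymbol\nu,j}\Phi_{\boldsymbol\ell(\boldsymbol o,\boldsymbol\nu,j)},\qquad
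\tilde g=\delta\sum_{\boldsymbol o\in\mathcal O}\Psi_{\boldsymbol o}\cos p_{\boldsymbol o}.
$$

By (5) and Step 2,

$$
g-\tilde g=\delta\sum_{\boldsymbol\ell}\big(\gamma_{\boldsymbol\ell}-\cos p_{\boldsymbol o(\boldsymbol\ell)}\big)\Phi_{\boldsymbol\ell},
$$

where $\boldsymbol o(\boldsymbol\ell)$ is the offset of $\boldsymbol\ell$. Bound the bracket by (11) for grid points within $a\Lambda$ of $\boldsymbol x$, and by $2$ for the others. Then (6) gives $\|g-\tilde g\|_\infty\le C\delta/\Lambda$.

It remains to bound the cost. The index set defining $\Psi_{\boldsymbol o}$ is a Cartesian product. So $\Psi_{\boldsymbol o}$ is a product of $N$ univariate trigonometric polynomials of degree less than $2K$. Each is bounded by a constant, by the one-dimensional case of (6).

For large $K$ we have $C\delta\le K^{-s/4}$. Lemma 2 therefore applies to $\delta\Psi_{\boldsymbol o}\cos p_{\boldsymbol o}$ with $k=N$ and $\tau=K^{-s/(4N+4)}$. Insert (12), use $K\le M^N$ and $PM=4K$, and sum over the $P^N/r$ offsets. This shows that $\tilde g$ has cost

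$$
\Big(Cq^3K^N/r,\ \ Cq^2K^N\big(K^{-q/16}+K^{-qs/(8N+8)}\big)\Big).
$$

A fixed $q$, depending only on $N$, $s$ and $\beta$, makes the second entry at most $K^{-\beta}$ for large $K$. Equation (8) bounds the first entry as claimed. ∎

Summing over scales gives the rate on a single qubit.

**Proposition 2.** *Let $N\ge2$ and fix $H'$. Let $g$ be $2\pi$-periodic in each variable, with $\|g\|_{C^s}\le H'$. For all sufficiently large $T$, the function $g$ has cost $(T,\ C(T\log T)^{-s/N})$.*

*Proof.* Jackson's theorem (Timan 1963, Ch. 5) gives real trigonometric polynomials $g_j$ of degree at most $2^j$ with $\|g-g_j\|_\infty\le C2^{-js}$. For large $J$, set $J_0=J-\lceil2\log_2J\rceil$ and write

$$
g_J=g_{J_0}+\sum_{j=J_0+1}^J(g_j-g_{j-1}).
$$

Split $g_{J_0}$ into a bounded number of equal parts of norm at most $1/4$. Apply Lemma 3 to each, with $\tau=1/2$ and $q=\lceil2(N+s+1)J\rceil$. The error is at most $C2^{-Js}$. The number of uploads is at most $CJ^22^{J_0N}\le C2^{JN}/J$.

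To each difference $g_j-g_{j-1}$, apply Lemma 4 with

$$
K=2^j,\qquad\delta=C2^{-js},\qquad m=1+\lceil(s+1)(J-j)\rceil,\qquad\beta=2s .
$$

Its hypotheses hold for large $J$, since $m=O(\log J)$ and $j\ge J/2$. The function errors sum to at most $C2^{-Js}\sum_j2^{-(J-j)}\le C2^{-Js}$. The word errors sum to $\sum_j2^{-2sj}\le C2^{-Js}$. The total number of uploads is at most

$$
C\sum_{j=J_0+1}^J\frac{(J-j+1)\,2^{jN}}{j}\le C\,\frac{2^{JN}}J .
$$

Since $\|R(\psi)-R(\psi')\|\le|\psi-\psi'|/2$, the function $g$ has cost $(C2^{JN}/J,\ C2^{-Js})$. Choose the largest $J$ for which the first entry is at most $T$. Then $J\ge c\log T$ and $2^{JN}\ge cT\log T$, which proves the claim. ∎

## Appendix C Details on the $N$-qubit circuit

Here we prove Theorem 2(i), which contains the upper bound of Theorem 1.

**Input-independent gates.** Let $\hat E$ be the rotation of all qubits by $\pi$ about the $y$ axis. It satisfies the spin-echo identity $\hat S(\boldsymbol x)\hat E\hat S(\boldsymbol x)=\hat E$. Two layers of (1) can therefore implement

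$$
\hat W(\boldsymbol\varphi)\hat E=\hat R_y(\boldsymbol\varphi_y+\pi)\,\hat R_{zz}(\boldsymbol\varphi_{zz})\,\hat R_x(-\boldsymbol\varphi_x).
$$

This is an arbitrary block $\hat W$, with no dependence on the input. Products of such blocks give all single-qubit gates and nearest-neighbor CNOT gates. Hence every constant $N$-qubit unitary is implemented exactly, up to a phase, by at most $C$ layers (Barenco et al. 1995). A single layer with zero angles implements $\hat S(\boldsymbol x)$.

**Running a word on two levels.** Label the computational basis by $v=0,\dots,Q-1$, where $Q=2^N$. Fix two levels $|v-1\rangle,|v\rangle$ and a feature $n$. Choose a constant unitary $\hat B$ that maps the computational basis onto the $\hat\sigma^x$ product basis, with

$$
\hat B|v-1\rangle=|+\cdots+\rangle,\qquad\hat B|v\rangle=\hat\sigma_n^z|+\cdots+\rangle .
$$

Then $\hat B^\dagger\hat S(\boldsymbol x)\hat B$ is diagonal, and on the two levels it equals $R(x_n)$ up to a common phase. Extend the constant gates of a word by the identity on the other levels. A word with $T$ uploads then runs on the two levels, up to a common phase, in at most $C(T+1)$ layers. All other levels acquire only phases.

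**The target distribution.** Choose a smooth function $G:\mathbb R\to[0,\pi]$ that equals $0$ on $(-\infty,-\frac34]$, equals $\pi$ on $[\frac34,\infty)$, and has $G'>0$ in between. Require also that $\Gamma=\sin^2(G/2)$ satisfy $\Gamma(-\frac14)\le\frac18$ and $\Gamma(\frac14)\ge\frac78$. For real $t$, define a random integer $X_t\in\{0,\dots,Q-1\}$ by

$$
\Pr(X_t\ge v)=\prod_{k=1}^v\Gamma(t-k),\qquad1\le v\le Q-1 .\tag{13}
$$

Call $v\in\{1,\dots,Q-1\}$ *active* if $|t-v|<\frac34$. The factors at inactive indices are $0$ or $1$. There are two cases.

- If at most one index is active, then $X_t$ takes at most two adjacent values.
- Otherwise exactly two indices, $v$ and $v+1$, are active. Then $t-v>\frac14$ and $t-v-1<-\frac14$. So $X_t\in\{v-1,v,v+1\}$, and each outer value has probability at most $\frac18$.

In both cases $\operatorname{Var}X_t\le\frac14$.

The mean $\mu(t)=\sum_v\Pr(X_t\ge v)$ is a sum of smooth nondecreasing functions. For $\frac14<t<Q-\frac14$, some index is active. The smallest active index $v$ contributes the term $\Gamma(t-v)$, whose derivative is positive. Hence $\mu$ is a diffeomorphism from this interval onto $(0,Q-1)$.

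Put $\Delta=1/(Q-\frac32)$, and define

$$
t(\boldsymbol x)=\mu^{-1}\big(f^\star(\boldsymbol x)/\Delta+\tfrac14\big),\qquad g_v(\boldsymbol x)=G\big(t(\boldsymbol x)-v\big).
$$

The argument of $\mu^{-1}$ stays in the compact interval $[\frac14,Q-\frac54]$. Each $g_v$ is thus a fixed smooth function of $f^\star$, and $\|g_v\|_{C^s}\le C$. The extension theorem for Hölder functions (Stein 1970, Ch. VI), followed by a smooth cutoff, extends $g_v$ to a periodic function of comparable norm.

**Preparing the distribution.** Let $\varepsilon=(T\log T)^{-s/N}$. By Proposition 2 and a constant change of basis, some word with at most $T$ uploads is within $C\varepsilon$ of $e^{-ig_v\hat\sigma^y/2}$. Its transition probability is

$$
\tilde\Gamma_v(\boldsymbol x)=\Gamma(t(\boldsymbol x)-v)+O(\varepsilon).
$$

Starting from $|0\rangle$, run these words on $|v-1\rangle,|v\rangle$ for $v=1,\dots,Q-1$ in turn. Level $v$ is empty before step $v$, so the accumulated phases do not affect any probability. The measured integer $X=\sum_n2^{n-1}(1-z_n)/2$ satisfies $\Pr(X\ge v)=\prod_{k\le v}\tilde\Gamma_k$. By (13), its first two moments differ from those of $X_{t(\boldsymbol x)}$ by $O(\varepsilon)$.

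The readout (2) is exactly $Y=\Delta(X-\frac14)$. Therefore

$$
|f_{\boldsymbol\theta}-f^\star|\le C\varepsilon,\qquad\mathcal V_{\boldsymbol\theta}\le\Delta^2/4+C\varepsilon .
$$

Since $\Delta<1/(Q-2)$, the variance is at most $\frac14(Q-2)^{-2}$ for large $T$.

The circuit uses at most $CT$ layers. To pad it to a prescribed depth, first rotate to $|+\cdots+\rangle$, apply any number of zero-angle layers, and rotate back. This changes only a global phase. We may thus take $T=\lfloor cL\rfloor$, which completes the proof. ∎

**The unmodified ZZXY ansatz.** Now let the blocks between uploads be $\hat R_y\hat R_{zz}$. Use sites $0,\dots,N+1$, with input $x_n/2$ on site $n$ and input zero on the two end sites. The echo again gives any constant block $\hat R_y\hat R_{zz}$ in two layers.

Keep one working qubit on an interior site and all other qubits in $|0\rangle$. A $zz$ rotation with a neighbor in $|0\rangle$ acts as a $z$ rotation, so every single-qubit gate is available on the working qubit. The same holds for both qubits of an adjacent interior pair whose outer neighbors are in $|0\rangle$. Together with their mutual $zz$ rotation, this gives a swap. The working qubit can therefore be moved to any site $n$ in a bounded number of layers.

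Next apply two layers whose $y$ angles are $\pi$ and then $-\pi$ on every site except $n$, with all other angles zero. Their product is $e^{-ix_n\hat\sigma^x_n/2}$. Any word thus runs with constant overhead.

Apply Proposition 2 to a periodic extension of $g=\arccos(f^\star-\frac12)$, rotate the working qubit by $g$ about the $y$ axis, and read out $\frac12+\langle\hat\sigma^z\rangle$. This gives the upper bound of Theorem 1 for every sufficiently large even number of layers.

## Appendix D Details on the lower bounds

**Proof of Proposition 1.** Divide $[0,\pi]^N$ into $m=k^N$ equal cubes with centers $\boldsymbol t_i$. Let $\phi$ be a smooth bump supported in $(-\frac\pi2,\frac\pi2)^N$, with $\phi(0)=1$. For a small constant $c_0$, all functions

$$
f_{\boldsymbol\chi}(\boldsymbol x)=\frac12+c_0k^{-s}\sum_{i=1}^m\chi_i\,\phi\big(k(\boldsymbol x-\boldsymbol t_i)\big),\qquad\boldsymbol\chi\in\{\pm1\}^m,
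$$

belong to $\mathcal F_s$.

Suppose that $\mathcal E(\mathcal M)<c_0k^{-s}/2$. Then the approximants of these functions, minus $\frac12$, realize all $2^m$ strict sign patterns at the centers. They are also pairwise at least $c_0k^{-s}$ apart. We bound $m$ in each case.

(a) Warren (1968) showed that $m\ge l$ real polynomials of degree at most $d$ in $l$ variables have at most $(4edm/l)^l$ strict sign patterns. Each output $f_{\boldsymbol\theta}(\boldsymbol t_i)$ is a polynomial of degree at most $D$ in at most $2D$ variables. These are the readout coefficients and the sines and cosines of the angles. Hence $m<2D$ or $2^m\le(2em)^{2D}$.

(b) The corresponding parameter vectors are pairwise at least $c_0k^{-s}D^{-B}$ apart. Comparing volumes gives $2^m\le(1+2D^{2B}k^s/c_0)^D$.

(c) A ReLU network of fixed depth has VC dimension $O(D\log D)$ (Bartlett et al. 2019).

In all three cases $m\le CD\log D$. For a linear space of dimension $D$, adjoining the constants and counting dimensions gives $m\le D+1$. Choosing the smallest $k$ that violates the respective bound proves the proposition. ∎

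**Proof of Theorem 2(ii).** By continuity, $f_{\boldsymbol\theta}$ takes every value in $[\varepsilon,1-\varepsilon]$. It is an average of at most $Q=2^N$ readout values. One of these must be at most $\varepsilon$, and one at least $1-\varepsilon$. The others cut $[\varepsilon,1-\varepsilon]$ into at most $Q-1$ intervals.

Choose $\boldsymbol x$ such that $f_{\boldsymbol\theta}(\boldsymbol x)$ is the midpoint of the longest interval. Every possible outcome then lies at least $(1-2\varepsilon)/(2(Q-1))$ from the mean, which gives the bound. ∎

## Appendix E Details on the generalization bound

We combine Theorem 2(i) with the standard covering argument for least squares. Write $n=N_{\rm train}$, and define

$$
\ell_{\boldsymbol\theta}(\boldsymbol x,y)=(f_{\boldsymbol\theta}-y)^2-(f^\star-y)^2+\mathcal V_{\boldsymbol\theta}/n_{\rm shots}.
$$

Its expectation is $\mathcal R(\boldsymbol\theta)$. Its sample mean $\hat{\mathcal R}(\boldsymbol\theta)$ differs from the loss (3) by a term independent of $\boldsymbol\theta$.

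With the readout (2) we have $|Y|\le2$. The difference of squares in $\ell_{\boldsymbol\theta}$ is then at most $C|f_{\boldsymbol\theta}-f^\star|$ in modulus, and the variance term is nonnegative and bounded. Thus

$$
|\ell_{\boldsymbol\theta}|\le C,\qquad\mathbb E\,\ell_{\boldsymbol\theta}^2\le C\,\mathcal R(\boldsymbol\theta).
$$

Use $e^z\le1+z+z^2$ for $|z|\le1$. For a small constant $\lambda>0$, this gives $\mathbb E\,e^{-\lambda\ell_{\boldsymbol\theta}}\le e^{-\lambda\mathcal R(\boldsymbol\theta)/2}$. By independence,

$$
\mathbb E\exp\!\Big(\lambda n\big[\tfrac12\mathcal R(\boldsymbol\theta)-\hat{\mathcal R}(\boldsymbol\theta)\big]\Big)\le1 .\tag{14}
$$

The first two moments of $Y$ are $2\pi$-periodic in each angle and have bounded derivatives. Rounding all angles to a grid of spacing $1/(Dn)$ therefore changes $\ell_{\boldsymbol\theta}$ by at most $C/n$. The logarithm of the number of grid points is at most $CD\log n$. Summing (14) over the grid and applying Jensen's inequality gives

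$$
\mathbb E\sup_{\boldsymbol\theta}\big[\tfrac12\mathcal R(\boldsymbol\theta)-\hat{\mathcal R}(\boldsymbol\theta)\big]\le\frac{CD\log n}n .
$$

Let $\boldsymbol\theta^\star$ be the parameters from Theorem 2(i). Since $\hat{\mathcal R}(\hat{\boldsymbol\theta})\le\hat{\mathcal R}(\boldsymbol\theta^\star)$,

$$
\mathbb E\,\mathcal R(\hat{\boldsymbol\theta})\le2\mathcal R(\boldsymbol\theta^\star)+\frac{CD\log n}n
\le C(D\log D)^{-2s/N}+\frac1{2(2^N-2)^2\,n_{\rm shots}}+\frac{CD\log n}n .
$$

For the chosen $L$, both $D\log D$ and $D\log n$ are of order $n^{N/(2s+N)}$. The first and last terms are therefore $O(n^{-2s/(2s+N)})$, which proves Theorem 3. ∎
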